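\documentclass[12pt]{article}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\def\startproof{\bigskip \noindent {\em Proof }}
\def\endproof{\hfill $\vcenter{\hrule height .3mm
		\hbox {\vrule width .3mm height 2mm \kern 2mm
			\vrule width .3mm} \hrule height .3mm}$ \bigskip}

\title{A short proof that Ball's rational approximations converge to the zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ball constructed a sequence of rational functions and proved that it converges locally uniformly to $\zeta$ in the right half-plane. This note gives a short proof based on an exact formula for the error. The same argument shows that the sequence converges in the whole plane, as Ball guessed, and that the $m^{th}$ error is at most $m^{-1/2}$ up to a logarithmic factor.
\end{abstract}

\section*{Introduction}

The subject of this note is the sequence of rational functions
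\[ \frac{1}{s-1}, \quad \frac{s+1}{2(s-1)}, \quad \frac{4s^2+11s+9}{6(s+3)(s-1)}, \quad \ldots \]
introduced by Ball in \cite{Ball}. They are built from the coefficients of the polynomials
\[ p_m(z)=\prod_{k=1}^m \left(1-\frac{z}{k}\right)=\sum_{j=0}^m (-1)^j a_{m,j} z^j \]
and the Bernoulli numbers $B_j$, for which $z/(e^z-1)=\sum_{j \geq 0} B_j z^j/j!$. If
\[ F_m(s)=\sum_{j=0}^m \frac{a_{m,j}B_j}{s+j-1} \qquad \mbox{and} \qquad
G_m(s)=\sum_{j=0}^m \frac{(-1)^j a_{m,j}}{s+j-1} \]
then the $m^{th}$ function is $F_m(s)/((s-1)G_m(s))$. We write $h_m=1+1/2+\cdots+1/m$, so that $\log m \leq h_m \leq 1+\log m$ for $m \geq 1$. We shall prove the following.

\begin{thm}
\label{main}
As $m \rightarrow \infty$,
\[ \frac{F_m(s)}{(s-1)G_m(s)}-\zeta(s) \rightarrow 0 \]
locally uniformly on the complex plane. More precisely, on each disc $|s| \leq R$ and for all large $m$, the difference has only removable singularities and its absolute value is at most $C h_m^{\Re s-1}/\sqrt{m}$, where $C$ depends only on $R$.
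\end{thm}

Convergence on $\{s: \Re s>0\}$ is the main theorem of \cite{Ball}, where the extension to the whole plane is offered as a guess. Ball finds the asymptotics of $F_m$ and $G_m$ separately, and nearly all the work goes into $F_m$. He writes it as an integral of a sum of finite differences of $p_m$ and proves, by an induction with an auxiliary parameter, that these differences are non-negative. A family of summation identities and a second recurrence, with another parameter, then supply the bounds needed for dominated convergence. The sequel \cite{Ball2} quotes the theorem and goes on to study continued fractions. We know of no other proof.

Here we compare $F_m$ directly with $G_m$, so the asymptotics of $F_m$ are never needed. Let $\mu$ be the probability measure on the line $\Re w=1/2$ given by
\[ \int \phi(w) \, d\mu(w)=\frac{\pi}{2}\int_{-\infty}^\infty \frac{\phi(1/2+iu)}{\cosh^2 \pi u} \, du. \]
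A formula of Jensen \cite{Jen} says that the $\mu$-average of $w^{1-s}$ is $(s-1)\zeta(s)$. (All powers take their principal values.) In particular the average of $w^j$ is $(-1)^jB_j$. This description of the Bernoulli numbers is also classical: see Touchard \cite{Tou}. Pr\'{e}vost \cite{Pre} has used representations of the same kind to study Pad\'{e} approximations to the Hurwitz zeta function.

These two facts already show why $\zeta$ appears. When $\Re s>1$, $G_m(s)$ is the integral $\int_0^1 p_m(z)z^{s-2} \, dz$, while $F_m(s)$ is the average of
\[ \int_0^1 p_m(wx)x^{s-2} \, dx=w^{1-s}\int_0^w p_m(z)z^{s-2} \, dz. \]
Travel from $0$ to $w$ by way of the point $1$. On average the first leg contributes exactly $(s-1)\zeta(s)G_m(s)$. The second leg stays in the region $\Re z \geq 1/2$, where $p_m$ is small. It also stays away from the origin, so the restriction on $s$ can be dropped. The result is our key lemma.

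\begin{lem}
\label{key}
For each $m$ and each $s$ other than $1,0,\ldots,1-m$,
\[ F_m(s)=(s-1)\zeta(s)G_m(s)+E_m(s) \]
where
\[ E_m(s)=\int w^{1-s} \left( \int_1^w p_m(z)z^{s-2} \, dz \right) d\mu(w) \]
and the inner integral is taken along the line segment from $1$ to $w$.
\end{lem}

The lemma is proved in Section \ref{formula}, together with Jensen's formula. In Section \ref{remainder} we show that $E_m(s)$ is $O(m^{-1/2})$. In Section \ref{conv} we check that $G_m(s)$ behaves like a power of $\log m$, which finishes the proof. For $\Re s>0$ this last step is the easy half of Ball's argument. We use his rescaling by $h_m$, combined with Prym's classical splitting of the Gamma integral.

\section{Jensen's formula and the key lemma}
\label{formula}

For completeness we include the usual residue proof of Jensen's formula. A version for the Hurwitz zeta function can be found in \cite[Theorem 1]{JB}.

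\begin{lem}[Jensen]
\label{jensen}
For every complex $s$,
\[ \int w^{1-s} \, d\mu(w)=(s-1)\zeta(s). \]
\end{lem}

\startproof
Both sides are entire, the left because the density of $\mu$ decays exponentially. So we may assume that $s$ is real and $s>1$. For each integer $N \geq 0$ put
\[ I_N=\frac{1}{2\pi i}\int_{\Re w=N+1/2} w^{1-s}\frac{\pi^2}{\sin^2 \pi w} \, dw
=\frac{\pi}{2}\int_{-\infty}^\infty \frac{(N+1/2+iu)^{1-s}}{\cosh^2 \pi u} \, du. \]
The integral we want is $I_0$, and $|I_N| \leq (N+1/2)^{1-s} \rightarrow 0$. The first integrand decays exponentially as $|\Im w| \rightarrow \infty$ and has residue $(1-s)n^{-s}$ at each positive integer $n$. Hence $I_N-I_0=(1-s)\sum_{n=1}^N n^{-s}$. Now let $N \rightarrow \infty$.
\endproof

Taking $s=1-j$ and using Euler's values $\zeta(1-j)=(-1)^{j-1}B_j/j$ for $j \geq 1$, we get
\begin{equation}
\label{moments}
\int w^j \, d\mu(w)=(-1)^jB_j.
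\end{equation}
This also holds for $j=0$, since $\mu$ has mass 1.

\startproof (of Lemma \ref{key}). For $0 \leq j \leq m$,
\[ w^{1-s}\int_1^w z^{s+j-2} \, dz=\frac{w^j-w^{1-s}}{s+j-1}. \]
By (\ref{moments}) and Lemma \ref{jensen}, the $\mu$-average of this expression is
\[ \frac{(-1)^jB_j-(s-1)\zeta(s)}{s+j-1}. \]
Multiply by $(-1)^ja_{m,j}$ and sum over $j$.
\endproof

\section{Estimating the remainder}
\label{remainder}

The point of this section is that $p_m$ grows in the vertical direction much more slowly than the density of $\mu$ decays.

\begin{lem}
\label{small}
Each $E_m$ is entire. For each $R>0$ there is a constant $C$ such that $|E_m(s)| \leq C/\sqrt{m}$ whenever $|s| \leq R$ and $m \geq 1$.
\end{lem}

\startproof
Let $w=1/2+iu$ and let $z$ lie on the segment from $1$ to $w$. Since $1/2 \leq \Re z \leq 1$ and $|\Im z| \leq |u|$, we have $|k-z| \leq |k-w|$ for every $k \geq 1$. Therefore
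\[ |p_m(z)|^2 \leq |p_m(w)|^2=\prod_{k=1}^m \left(1-\frac{1}{2k}\right)^2 \,
\prod_{k=1}^m \left(1+\frac{u^2}{(k-1/2)^2}\right). \]
The first product is at most $e^{-h_m} \leq 1/m$. The second is a partial product of Euler's expansion of $\cosh \pi u$. So
\[ |p_m(z)| \leq \sqrt{\frac{\cosh \pi u}{m}}. \]

The numbers $w$ and $z$ have modulus between $1/2$ and $1+|u|$ and argument between $-\pi/2$ and $\pi/2$. So for $|s| \leq R$ we have $|w^{1-s}z^{s-2}| \leq A(1+|u|)^{2R+3}$, where $A$ depends only on $R$. The segment has length at most $1+|u|$, and hence
\[ |E_m(s)| \leq \frac{\pi A}{2\sqrt{m}}\int_{-\infty}^\infty \frac{(1+|u|)^{2R+4}}{\cosh^{3/2} \pi u} \, du, \]
and the last integral is finite. The same bound shows that the integral defining $E_m$ converges locally uniformly in $s$, so $E_m$ is entire.
\endproof

\section{The denominator and convergence}
\label{conv}

For $m \geq 1$ set
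\[ g_m(s)=\frac{h_m^{s-1}G_m(s)}{\Gamma(s-1)}. \]
This function is entire, because $1/\Gamma(s-1)$ is entire and vanishes at each of the simple poles of $G_m$.

\begin{lem}
\label{gamma}
$g_m \rightarrow 1$ locally uniformly on the complex plane.
\end{lem}

\startproof
Write
\[ q_m(y)=p_m(y/h_m)=\sum_{j \geq 0} (-1)^j c_{m,j}y^j, \]
so that $c_{m,j}=a_{m,j}/h_m^j$ for $j \leq m$ and $c_{m,j}=0$ for $j>m$. For complex $y$ with $|y| \leq h_m/2$,
\[ \sum_{k=1}^m \log\left(1-\frac{y}{kh_m}\right)=-y+O(|y|^2/h_m^2). \]
Thus $q_m(y) \rightarrow e^{-y}$ locally uniformly, and consequently $c_{m,j} \rightarrow 1/j!$ for each $j$. Both limits are dominated:
\[ 0 \leq q_m(y) \leq e^{-y} \quad \mbox{for } 0 \leq y \leq h_m,
\qquad \mbox{and} \qquad 0 \leq c_{m,j} \leq \frac{1}{j!}. \]
The first bound comes from $1-x \leq e^{-x}$. The second holds because $a_{m,j}$ is the sum of the products of $j$ distinct terms of $h_m$, and each such product occurs $j!$ times in the expansion of $h_m^j$.

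If $s$ is not an integer then integrating $q_m$ term by term gives
\[ h_m^{s-1}G_m(s)=\sum_{j \geq 0} \frac{(-1)^jc_{m,j}}{s+j-1}+\int_1^{h_m} q_m(y)y^{s-2} \, dy. \]
Compare this with Prym's decomposition
\[ \Gamma(s-1)=\sum_{j \geq 0} \frac{(-1)^j}{j! \, (s+j-1)}+\int_1^\infty e^{-y}y^{s-2} \, dy, \]
which is obtained by splitting Euler's integral at $1$, expanding $e^{-y}$ on $[0,1]$ and continuing analytically. On a circle $|s|=n+1/2$, with $n$ a positive integer, we have $|s+j-1| \geq 1/2$ for all $j$ and $|y^{s-2}| \leq y^n$ for $y \geq 1$. So by dominated convergence $h_m^{s-1}G_m(s) \rightarrow \Gamma(s-1)$ uniformly on the circle. Hence $g_m \rightarrow 1$ uniformly on the circle and, by the maximum principle, inside it.
\endproof

\startproof (of Theorem \ref{main}). Divide the formula of Lemma \ref{key} by $(s-1)G_m(s)=h_m^{1-s}\Gamma(s)g_m(s)$ to get the identity of meromorphic functions
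\[ \frac{F_m(s)}{(s-1)G_m(s)}-\zeta(s)=\frac{h_m^{s-1}E_m(s)}{\Gamma(s)g_m(s)}. \]
On the disc $|s| \leq R$ the entire function $1/\Gamma$ is bounded, and by Lemma \ref{gamma} we have $|g_m| \geq 1/2$ for all large $m$. By Lemma \ref{small} the right side is then holomorphic on the disc and is at most a constant multiple of $h_m^{\Re s-1}/\sqrt{m}$ in absolute value. This tends to $0$ uniformly on the disc since $1 \leq h_m \leq 1+\log m$.
\endproof

Ball's asymptotic formula for the numerator now follows as well. Lemma \ref{key} can be rewritten as
\[ h_m^{s-1}F_m(s)-\Gamma(s)\zeta(s)=\Gamma(s)\zeta(s)(g_m(s)-1)+h_m^{s-1}E_m(s). \]
The right side is holomorphic for $\Re s>0$ because $g_m(1)=1$. It tends to $0$ locally uniformly there by Lemmas \ref{small} and \ref{gamma}, with the maximum principle taking care of the point $s=1$.

\end{document}
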